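\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\upshape}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\widehat{\Omega}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\diag}{diag}
\newcommand{\qed}{\nolinebreak\hfill$\Box$\vspace{3pt}}
\newcommand{\pf}{{\em Proof\/: }}

\title{Frobenius Rings, Two-Weight Codes,\\ and Nontrivial Strongly Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
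\maketitle

\begin{abstract}
Byrne, Greferath and Honold proved that a proper regular projective code with two nonzero homogeneous weights over a finite Frobenius ring $R$ determines a strongly regular graph.

We show that, under the same hypotheses, both the ring and the code have prime power order, and that the graph is trivial unless $R$ has composition length at most $3$. This bound is sharp. Apart from the chain rings of length $3$ and two rings of order $8$, which remain undecided, we determine all rings over which a nontrivial graph occurs. They are the Frobenius rings of prime power order and length at most $2$, together with $\F_2\times\F_2\times\F_2$.
\end{abstract}

\section{Introduction}

Delsarte \cite{D72} showed that a projective two-weight code over a finite field has a strongly regular Cayley graph, and that the difference of its weights is a power of the characteristic (see \cite{CK86} for a survey). Byrne, Greferath and Honold \cite[Thm.~5.5]{BGH} extended the first statement to proper regular projective codes over every finite Frobenius ring, and constructed nontrivial graphs from chain rings of length $2$. Their theorem does not say which other rings give nontrivial graphs, or whether the number of vertices can be divisible by two primes.

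The correspondence was later extended to modular codes by Honold \cite{H14}; see also Byrne and Sneyd \cite{BS}. The existence question was taken up by Byrne, Kiermaier and Sneyd \cite{BKS}, whose work is the closest to this paper. They proved that the suitably scaled difference of the weights divides the order of the code, derived arithmetic conditions from the primary decomposition of the ring, and searched the feasible parameter sets on at most $1300$ vertices by computer, leaving a list of open cases. Over chain rings there are classifications under additional assumptions: for codes over $\Z_{p^m}$ whose columns form a cap \cite{SHS}, and for Plotkin-optimal codes \cite{LS}.

In this paper we keep the hypotheses of \cite[Thm.~5.5]{BGH} and strengthen its conclusion. Theorem~\ref{main} states that the order of the code is always a prime power, so that Delsarte's second statement holds over every finite Frobenius ring. It also states that the graph is trivial whenever the ring has composition length at least $4$, whatever the size of the code, and it excludes most rings of length $3$. Together with the constructions in the last section, this decides the existence of a nontrivial graph for all finite Frobenius rings except the chain rings of length $3$, $\F_2\times\Z_4$ and $\F_2\times\F_2[X]/(X^2)$. We do not settle these remaining cases, although for the chain rings we show that Hjelmslev lines and planes contain no example.

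\section{Preliminaries: Frobenius rings and their length}

Throughout, $R$ is a finite Frobenius ring with unit group $R^\times$. We use the following standard facts (cf.~\cite{H01,lam,W99}). The ring has a \emph{generating character} $\chi$. Its kernel contains no nonzero left or right ideal, and every additive character of $R$ has the form $r\mapsto\chi(rs)$, and also the form $r\mapsto\chi(s'r)$, for unique $s,s'\in R$. The ring is left and right self-injective, and distinct left ideals $I$ have distinct right annihilators $I^\perp$. Direct factors of $R$ are Frobenius, and if $R$ is local then its socle is simple.

The normalized homogeneous weight on $R$ is the rational-valued function
\begin{equation}\label{eqw}
w(r)\;=\;1-\frac1{|R^\times|}\sum_{u\in R^\times}\chi(ru)\;=\;1-\frac1{|R^\times|}\sum_{u\in R^\times}\chi(ur),
\end{equation}
extended additively to $R^n$. It is invariant under multiplication by units.

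The \emph{length} $\ell(R)$ is the composition length of ${}_RR$. Rings of small length are easily listed.

\begin{lemma}\label{small}
If $\ell(R)\le3$, then $R$ is a direct product of chain rings and full matrix rings over fields. Thus, with $F,F'$ denoting fields, the rings of length $2$ are $F\times F'$, $\Mat_2(F)$ and chain rings. Those of length $3$ are $\Mat_3(F)$, chain rings, and products $F\times R'$ with $\ell(R')=2$.
\end{lemma}

\pf We may assume that $R$ is indecomposable as a ring. Write ${}_RR=P_1\oplus\dots\oplus P_j$ with indecomposable summands, all of which are projective and injective. Suppose $P_1$ is simple. A nonzero homomorphism between $P_1$ and $P_i$, in either direction, splits and is therefore an isomorphism. So the sum of the $P_i$ isomorphic to $P_1$ is a direct factor of the ring. It must be all of $R$, and $R$ is a matrix ring over a field.

If no $P_i$ is simple, then $j=1$ and $R$ is local with simple socle. When $\ell(R)=3$ the radical is not contained in the socle, so its square is nonzero. Hence for both $\ell(R)=2$ and $\ell(R)=3$ the powers of the radical form a composition series, and $R$ is a chain ring.\qed

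The length enters our argument through the next inequality. For $s\in R$ and a left module $C$, the set $sC$ is an additive subgroup, though not always a submodule.

\begin{lemma}\label{length}
Let $C$ be a finite left $R$-module with $|rC|\ge Q$ for all nonzero $r\in R$. If $Rs$ is a minimal left ideal, then
\[
|C|\;\ge\;|sC|\,Q^{\ell(R)-1}\;\ge\;Q^{\ell(R)}.
\]
\end{lemma}

\pf Choose a composition series $0=I_0<I_1<\dots<I_\ell=R$ of left ideals with $I_1=Rs$, and put $A_j=\{x\in C\mid I_jx=0\}$. Then $A_0=C$, $A_\ell=0$ and $|A_0:A_1|=|sC|$. For $j\geq2$ choose $a\in I_{j-1}^\perp\setminus I_j^\perp$ and $b\in I_j$ with $ba\ne0$. The subgroup $A_{j-1}$ contains $aC$, and the map $x\mapsto bx$ vanishes on $A_j$. Hence $|A_{j-1}:A_j|\ge|baC|\ge Q$. Now multiply the indices.\qed

\section{Linear codes and their point sets}

Let $C\le{}_RR^n$ be a linear code and let $M=\Hom({}_RC,{}_RR)$. This is a right $R$-module, isomorphic to the column space of a generator matrix. We write $xy$ for the value of $y\in M$ at $x\in C$, and $\pi_1,\dots,\pi_n\in M$ for the coordinate projections. We use the terminology of \cite{BGH}.

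\begin{definition}
The code $C$ is called
\begin{itemize}\itemsep0pt
\item[(i)] \emph{regular} if every $\pi_i$ is surjective,
\item[(ii)] \emph{projective} if the submodules $\pi_iR$ are pairwise distinct,
\item[(iii)] \emph{proper} if $w(x)>0$ for all nonzero $x\in C$.
\end{itemize}
A proper code with exactly two nonzero weights is a \emph{two-weight code}.
\end{definition}

The pairing $(x,y)\mapsto\chi(xy)$ identifies $M$ with the character group of $C$. Indeed, if $y\neq0$ then $Cy$ is a nonzero left ideal, on which $\chi$ is nontrivial. If $\psi$ is any character of $C$, then the equation $\psi(rx)=\chi(r\cdot xy)$, $r\in R$, defines an element $y\in M$ inducing $\psi$. For a subgroup $L\le C$ we write $L^\perp\le M$ for its annihilator under this pairing.

Call $y\in M$ \emph{free} if $yr=0$ implies $r=0$. If $C$ is regular and projective, then the $\pi_i$ are free and lie in distinct orbits of $R^\times$. So
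\[
\Omega=\pi_1R^\times\cup\dots\cup\pi_nR^\times
\]
consists of $m:=n|R^\times|$ free elements, and \eqref{eqw} gives
\begin{equation}\label{eqfourier}
\Om(x)\;:=\;\sum_{y\in\Omega}\chi(xy)\;=\;|R^\times|\bigl(n-w(x)\bigr)\qquad(x\in C).
\end{equation}

\begin{remark}\label{converse}
This process can be reversed (cf.~\cite{H14}). Let $M$ be a finite right module and let $\Omega\subset M$ be a union of $R^\times$-orbits of free elements, with representatives $y_1,\dots,y_n$. Put
\[
C=\{(\varphi y_1,\dots,\varphi y_n)\mid\varphi\in\Hom(M_R,R_R)\}.
\]
This code is regular because $R$ is self-injective. It is projective because the maps $\varphi$ separate the elements of $M$, and free elements generating the same submodule differ by a unit. The characters of $M$ are the maps $\chi\circ\varphi$. By \eqref{eqfourier}, $C$ is therefore a two-weight code whenever the nontrivial characters of $M$ have exactly two different sums over $\Omega$, both smaller than $|\Omega|$.
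\end{remark}

\section{Two-weight codes and subgroups of full support}

In this section and the next, $C$ is a regular projective two-weight code of order $N$ with weights $w_1<w_2$. Let $C_i$ be the set of words of weight $w_i$, and let $\Gamma(C)$ be the graph on $C$ in which $x,x'$ are adjacent if $x-x'\in C_1$. A strongly regular graph is \emph{trivial} if it or its complement is a disjoint union of cliques. Put
\[
\theta=|R^\times|(n-w_1),\qquad \tau=|R^\times|(n-w_2),\qquad \delta=\theta-\tau,\qquad t=\frac{m-\tau}{\delta}=\frac{w_2}{w_2-w_1}.
\]
Then \eqref{eqfourier} reads
\begin{equation}\label{eqthree}
\Om\;=\;\tau+\delta\,\one_{C_1}+\delta t\,\one_{\{0\}}.
\end{equation}
The following proposition collects results from \cite{BGH,BKS,H14}. We include the short proof, since its formulas are needed later.

\begin{proposition}\label{known}
The numbers $\theta,\tau,t$ and $N/\delta$ are integers with $\theta\ge0>\tau$ and $t\ge2$, and
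\begin{equation}\label{eqpars}
N(m+\theta\tau)\;=\;(m-\theta)(m-\tau)\;=\;\delta^2t(t-1).
\end{equation}
The graph $\Gamma(C)$ is strongly regular, with degree $K=-\tau N/\delta-t$ and restricted eigenvalues $N/\delta-t$ and $-t$. It is trivial if and only if $\theta=0$, and in that case $N=\delta t$.
\end{proposition}

\pf The values of $\Om$ are rational algebraic integers, hence integers. Since $0\notin\Omega$ they sum to zero, so $\tau<0$. Fourier inversion of \eqref{eqthree} gives the formula for $K=|C_1|$, and
\begin{equation}\label{eqdual}
\sum_{x\in C_1}\chi(xy)\;=\;\frac N\delta\,\one_\Omega(y)-t\qquad(0\ne y\in M).
\end{equation}
We have $\Omega\ne M\setminus\{0\}$, as otherwise $\Om$ would be constant on $C\setminus\{0\}$. So both values in \eqref{eqdual} occur. They are rational algebraic integers and they are the restricted eigenvalues of $\Gamma(C)$. Hence $\Gamma(C)$ is strongly regular, $t$ and $N/\delta$ are integers, and $t\geq2$ because $w_1>0$. Also $N/\delta-t\ge0$, since the graph is not complete.

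Summing $(\Om(x)-\theta)(\Om(x)-\tau)$ over $C$ and using $\sum_x\Om(x)^2=Nm$ yields \eqref{eqpars}. This may be rewritten as
\[
(N-\delta t)(m-\theta)=N\theta(-\tau-1),
\]
where $m>\theta$. If $\tau=-1$ then $N=\delta t=m+1$, which was excluded above. So $\theta$ has the same sign as $N-\delta t$. Finally, the least eigenvalue $-t$ is not $-1$, so the graph is trivial exactly when $N/\delta-t=0$.\qed

We first dispose of the trivial graphs.

\begin{proposition}\label{trivial}
If $\Gamma(C)$ is trivial, then $R$ is local and $M\setminus\Omega$ is a submodule of $M$.
\end{proposition}

\pf Let $H=M\setminus\Omega$, so that $|H|=\delta t-m=-\tau$. The sum of $\chi(xy)$ over $y\in H$ equals $|H|$ on $X=C_2\cup\{0\}$ and vanishes on $C_1$. Thus $X$ is the group of characters that are trivial on $H$, and Fourier inversion gives $H=X^\perp$. In particular $H$ is a proper subgroup containing all elements that are not free.

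If $f\neq0,1$ were an idempotent of $R$, every $y=yf+y(1-f)$ would be a sum of two such elements, giving $H=M$. So $R$ is local. Then $R$ is additively generated by its units, and $H$ is a submodule.\qed

From now on we write
\[
g=\gcd(\theta,\tau),\qquad e=\delta/g,\qquad b=-\tau/g.
\]
Then $\gcd(b,e)=1$. If $\Gamma(C)$ is trivial then $b=e=1$, and otherwise $1\leq b<e$.

\begin{definition}
An additive subgroup $L\le C$ has \emph{full support} if $L^\perp\cap\Omega=\emptyset$. It is \emph{tight} if in addition $L\cap C_1=\emptyset$.
\end{definition}

A subcode has full support in this sense precisely when no coordinate vanishes on it. Regularity provides many such subgroups: \emph{for every nonzero $s\in R$ the subgroup $sC$ has full support.} Indeed, for $y\in\Omega$ we have $sCy=sR$, and $\chi$ is nontrivial on this right ideal.

The next lemma is the familiar count of a partial difference set in the cosets of a subgroup (cf.~\cite{ma94}). Its inequality is the Delsarte--Hoffman bound (cf.~\cite{BVM}) for the coclique $L^\perp$ in the Cayley graph of $\Omega$.

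\begin{lemma}\label{cosets}
Let $L$ have full support. Then $|L|=eh$ for an integer $h$. The subgroup $L$ contains $hb-t$ words of $C_1$, and each of its other cosets contains $hb$. In particular $t\le hb$, with equality if and only if $L$ is tight. A tight subgroup has the least order among all subgroups of full support.
\end{lemma}

\pf For each $x\in C$ we have $\sum_{z\in L}\Om(x+z)=\sum_{y\in\Omega}\chi(xy)\sum_{z\in L}\chi(zy)=0$. By \eqref{eqthree} this says that
\[
|C_1\cap(x+L)|+t\,\one_L(x)\;=\;-\tau|L|/\delta\;=\;|L|\,b/e.
\]
As $b$ is prime to $e$, all assertions follow.\qed

\begin{proposition}\label{primepower}
There is a prime $p$ such that $|R|$, $N$, $\delta$, $g$ and $e$ are all powers of $p$.
\end{proposition}

\pf Suppose $|R|$ is not a prime power. Then $R$ is the product of two nonzero rings of coprime orders, with identity elements $f_1$ and $f_2$. The subgroups $f_1C$ and $f_2C$ have full support and coprime orders, so $e=1$ by Lemma~\ref{cosets}. Thus $\Gamma(C)$ is trivial, and Proposition~\ref{trivial} shows that $R$ is local, a contradiction. The rest follows since $C\le R^n$ and $ge=\delta$ divides $N$.\qed

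Note that $p$ does not divide $b$. We come to the main estimate, which says that a subgroup of full support cannot be small.

\begin{proposition}\label{four}
Let $\Gamma(C)$ be nontrivial, let $L$ have full support and order $Q=eh$, and let $\nu$ be the largest power of $p$ dividing $t(t-1)$. Then
\[
g\le Q/p,\qquad \nu\le Q/p,\qquad N\;\le\; ge^2\nu\;\le\;\frac{Q^4}{p^2h^2}.
\]
\end{proposition}

\pf The number $\nu$ divides $t$ or $t-1$, so $\nu\le t\le hb<Q$. Next,
\[
m=\delta t+\tau\le\delta hb+\tau=-\tau(Q-1).
\]
Since $m+\theta\tau>0$ by \eqref{eqpars}, it follows that $\theta<Q-1$. As $\theta>0$, also $g\le\theta<Q$. The numbers $g$, $\nu$ and $Q$ are powers of $p$, which gives the first two inequalities.

Finally $m+\theta\tau=\delta t+\tau+\theta\tau$ is a multiple of $g$. By \eqref{eqpars}, $N$ therefore divides $ge^2t(t-1)$. Being a power of $p$, it divides $ge^2\nu$.\qed

\begin{remark}
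For $R=\F_q$ this says that a projective two-weight code of dimension $k$ with nontrivial graph has no subcode of full support and dimension at most $k/4$. For subcodes of dimension $1$ we recover the bound $k\le3$ from the classification of antipodal two-weight codes \cite{JT}.
\end{remark}

For tight subgroups the exponent $4$ can be lowered.

\begin{lemma}\label{tight}
Let $\Gamma(C)$ be nontrivial and let $L$ be tight of order $Q$.
\begin{itemize}\itemsep0pt
\item[(a)] If $N\ge Q^3$, then $N=Q^3$ and $e=Q$.
\item[(b)] If $N=Q^2$, then $\Gamma(C)$ has the Latin square parameters $\bigl(Q^2,\,t(Q-1),\,Q+t^2-3t,\,t(t-1)\bigr)$.
\end{itemize}
\end{lemma}

\pf From $t=hb$ we get $\delta t=-\tau Q$ and $m+\theta\tau=-\tau(Q-1-\theta)$. So \eqref{eqpars} becomes
\begin{equation}\label{eqtight}
N(Q-1-\theta)=Q\delta(t-1).
\end{equation}

(a) By Proposition~\ref{four} we have $Q^3\le N<gQ^3$. Thus $p$ divides $g$, and $Q-1-\theta$ is prime to $p$. Let $v$ be the largest power of $p$ dividing $t-1$. Then \eqref{eqtight} splits into
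\[
N=Q\delta v\qquad\text{and}\qquad t-1=v(Q-1-\theta).
\]
If $h>1$, then $p$ divides $t$, so $v=1$ and $N=Qge<Q^3$. Hence $h=1$ and $e=Q$.

With $a=\theta/g>0$ we now have $t=b=Q-a$, and the second equation becomes
\[
a(gv-1)=(Q-1)(v-1).
\]
This shows that $v>1$. Since $v<Q$, the number $v$ divides $Q$, and reduction modulo $v$ gives $a\equiv-1\pmod v$. So $a\ge v-1$, whence $gv\le Q$ and $N=Q^2gv\le Q^3$.

(b) Substituting $N=Q^2$ and $\delta t=-\tau Q$ in \eqref{eqtight} gives $(Q-1)(Q-\delta)=0$. Hence $\delta=Q$ and $t=-\tau$. The degree is then $t(Q-1)$ and the restricted eigenvalues are $Q-t$ and $-t$. These determine the parameters.\qed

The last ingredient is the action of the units on $C$.

\begin{lemma}\label{units}
\begin{itemize}\itemsep0pt
\item[(a)] Let $L$ have full support. If $L$ is fixed pointwise by a unit $\varepsilon$ whose order is not a power of $p$, then $L$ is tight.
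\item[(b)] If $s\ne0$ and $s^2=0$, then $|sC|\ge pe$.
\end{itemize}
\end{lemma}

\pf (a) Let $d$ be the order of $\varepsilon$, and let $x\in L$. By \eqref{eqw} we have $\Om(x)=\sum_i\sum_{u\in R^\times}\chi(ux_i)$. Since $\varepsilon x_i=x_i$, the summand is constant on each coset $u\langle\varepsilon\rangle$. So $\Om(x)/d$ is an algebraic integer, and $d$ divides $\Om(x)$. The values of $\Om$ on $L$ sum to zero, so $\tau$ is among them. If $\theta$ were among them too, then $d$ would divide $\delta$, which is a power of $p$.

(b) Write $|sC|=eh$ and choose $x\in C$ with $sx\ne0$. Then $x\notin sC$, and the unit $1+s$ acts on the coset $x+sC$ as translation by $sx$. Therefore $C_1\cap(x+sC)$ is a union of cosets of the nonzero cyclic group generated by $sx$. By Lemma~\ref{cosets}, $p$ divides $hb$, and hence $h$.\qed

\section{Strongly regular graphs and the underlying ring}

We now combine the estimates of the previous section with Lemma~\ref{length}.

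\begin{lemma}\label{three}
Let $\ell(R)=3$ and let $\Gamma(C)$ be nontrivial. If $C$ has a tight subgroup, then $R$ is a product of three fields.
\end{lemma}

\pf Let $Q$ be the order of the tight subgroup. By Lemma~\ref{cosets}, $|rC|\ge Q$ for all $r\neq0$. If $Rs$ is a minimal left ideal, Lemma~\ref{length} gives $N\ge|sC|\,Q^2\ge Q^3$. By Lemma~\ref{tight}(a) we have $N=Q^3$ and $e=Q$, so $|sC|=e$. Lemma~\ref{units}(b) now shows that $s^2\ne0$.

A generator of a minimal left ideal contained in $\rad(R)$ has square zero, so $R$ is semisimple. In a factor $\Mat_j(F)$ with $j\ge2$, the matrix unit $E_{12}$ would generate a minimal left ideal and have square zero. So all factors are fields.\qed

\begin{theorem}\label{main}
Let $C$ be a proper regular projective code over a finite Frobenius ring $R$, with exactly two nonzero normalized homogeneous weights $w_1<w_2$. Then $\Gamma(C)$ is strongly regular, and the following hold.
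\begin{itemize}\itemsep0pt
\item[(a)] The numbers $|R|$, $|C|$ and $|R^\times|(w_2-w_1)$ are powers of one prime.
\item[(b)] If $\Gamma(C)$ is trivial, then $R$ is local and $\Omega$ is the complement of a submodule of $M$.
\item[(c)] If $\Gamma(C)$ is nontrivial, then $\ell(R)\le3$.
\item[(d)] If $\Gamma(C)$ is nontrivial and $\ell(R)=3$, then $R$ is a chain ring or is isomorphic to one of
\[
\F_2\times\F_2\times\F_2,\qquad \F_2\times\Z_4,\qquad \F_2\times\F_2[X]/(X^2).
\]
\end{itemize}
\end{theorem}

\pf Strong regularity, (a) and (b) are Propositions~\ref{known}, \ref{primepower} and~\ref{trivial}. For (c), let $Q$ be the least order of a subgroup $sC$ with $s\ne0$. Lemma~\ref{length} and Proposition~\ref{four} give
\[
Q^{\ell(R)}\;\le\;N\;<\;Q^4 .
\]

For (d) we go through the list in Lemma~\ref{small}. Suppose $R=\Mat_3(F)$, and take an invertible $2\times2$ matrix $B$ of order $|F|^2-1$. The unit $\diag(1,B)$ fixes $E_{11}C$ pointwise. So this subgroup is tight by Lemma~\ref{units}(a), contrary to Lemma~\ref{three}.

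It remains to consider $R=F\times R'$ with $\ell(R')=2$. Suppose $F\ne\F_2$. A unit $(c,1)$ with $c\ne1$ has order prime to $p$ and fixes $(0,1)C$ pointwise, so this subgroup is tight. By Lemma~\ref{three}, $R'$ is a product of two fields. But then $(0,1)C$ is the direct sum of two subgroups of full support, contradicting the minimality of its order. Hence $F=\F_2$ and $p=2$.

If $R'$ is a product of two fields, then by symmetry both are $\F_2$. Otherwise $(1,0)C$ is not tight, by Lemma~\ref{three}. It is fixed pointwise by all units $(1,u)$, so the unit group of $R'$ is a $2$-group by Lemma~\ref{units}(a). This excludes $\Mat_2(F')$, and leaves only the chain rings of length $2$ with residue field $\F_2$. These are $\Z_4$ and $\F_2[X]/(X^2)$.\qed

In particular, every parameter set whose number of vertices is not a prime power is excluded from the search in \cite{BKS}. For most semisimple rings of length $2$ we also obtain the shape of the parameters.

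\begin{corollary}
If $R=\Mat_2(\F_q)$ or $R=\F_q\times\F_{q'}$ with $q,q'>2$, then $\Gamma(C)$ is a nontrivial graph with Latin square parameters.
\end{corollary}

\pf The ring is not local, so the graph is nontrivial. Let $f$ be $E_{11}$ or $(1,0)$, respectively. By Lemma~\ref{units}(a), both $fC$ and $(1-f)C$ are tight, so they have the same order $Q$. Then $N=Q^2$, and Lemma~\ref{tight}(b) applies.\qed

The constructions of \cite{BGH} take place in Hjelmslev lines and planes over chain rings of length $2$. We show that nothing of this kind exists for length $3$. For the basic facts on chain rings and their modules we refer to \cite{HL}.

\begin{proposition}\label{planes}
Let $R$ be a chain ring of length $3$ with residue field $\F_q$. If $\Gamma(C)$ is nontrivial, then $C$ contains a free submodule of rank $4$.
\end{proposition}

\pf Let $J=\rad(R)=\eta R=R\eta$. Write $C=C'\oplus C''$, where $C'$ is free of rank $k$ and $J^2C''=0$. The subgroup $L=\eta^2C=J^2C'$ has full support and order $Q=eh=q^k$, and $N\ge Q^3$.

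Choose $x$ with $J^2x\ne0$. The $q$ units in $1+J^2$ act on $x+L$ as $q$ distinct translations, so $q$ divides $hb$, and hence $h$. Proposition~\ref{four} gives $Q^3\le g\nu Q^2/h^2$ and $g\le Q/p$. Therefore
\begin{equation}\label{eqnu}
pq^2\;\le\; ph^2\;\le\;\nu\;<\;Q.
\end{equation}
Thus $k\ge3$. Suppose that $k=3$, so that $h<q^2$.

Let $L'=JC'$, which has order $Q^2$, and let $y\in M$ satisfy $Ly\ne0$. Then $L'y=J$. Averaging \eqref{eqdual} over the nonzero coset $y+L'^\perp$ gives
\[
\sum_{x\in C_1\cap L'}\chi(xy)\;=\;\frac{Q^2}{\delta}\,\bigl|\Omega\cap(y+L'^\perp)\bigr|-t .
\]
Here $Q^2/\delta=hQ/g$ is a multiple of $q$. So is $|\Omega\cap(y+L'^\perp)|$, because $1+J^2$ preserves the coset and acts freely on $\Omega$. The sum is therefore congruent to $-t$ modulo $q^2$.

The set $C_1\cap(L'\setminus L)$ is a union of $R^\times$-orbits of size $q(q-1)$. The orbit of $x$ contributes $q(q-1)(1-w(xy))$ to the sum. This is $q^2-q$ if $xy=0$, it is $-q$ if $0\neq xy\in J^2$, and it is $0$ otherwise. The words $x\in L'$ with $xy\in J^2$ form a subgroup of index $q$ in $L'$, made up of $L$ and $q^2-1$ further cosets. By Lemma~\ref{cosets} these further cosets contain $(q^2-1)hb$ words of $C_1$. Hence the contribution of $C_1\cap(L'\setminus L)$ is independent of $y$ modulo $q^2$, and the same must hold for that of $C_1\cap L$.

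Now $L$ is a $3$-dimensional vector space over $\F_q$, in which $C_1\cap L$ defines a point set $A$ of $\PG(2,q)$. Its contribution is $q|A\cap\Lambda|-|A|$, where $\Lambda$ is the line $\{x\in L\mid xy=0\}$. Every line arises in this way, since $R$ is self-injective. So all lines meet $A$ in the same number $c$ of points modulo $q$, where $0\le c<q$.

If $c\ge2$, every line meets $A$ in exactly $c$ points. Counting on the lines through a point inside $A$ and through a point outside $A$ then gives the contradiction $1+(q+1)(c-1)=|A|=(q+1)c$. If $c=1$, then $A$ is a subspace meeting every line, so it is a line or the whole plane. If $c=0$, this applies to the complement of $A$.

In each case $hb-t=(q-1)|A|$ is congruent to $0$ or $-1$ modulo $q^2$. So one of $t$ and $t-1$ is congruent to $hb$ modulo $q^2$. As $1<h<q^2$ and $p\nmid b$, this gives $\nu=h$, contrary to \eqref{eqnu}.\qed

\section{Constructions}

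It remains to see which of the rings allowed by Theorem~\ref{main} occur. The point sets used below are classical or come from \cite{BGH}; we only have to fit them to the rings. By Remark~\ref{converse} and Proposition~\ref{known}, it suffices to find a union $\Omega$ of orbits of free elements whose nontrivial character sums take exactly two values $\theta>\tau$, with $0<\theta<|\Omega|$.

We use partial spreads. Suppose that an abelian group of order $Q^2$ contains $j$ subgroups of order $Q$ meeting pairwise in $0$, where $2\le j\le Q$. A nontrivial character is trivial on at most one of them. So the character sums over the nonzero elements of their union are $Q-j$ and $-j$. Over the complement of the union they are $j-1$ and $j-1-Q$.

\begin{proposition}\label{two}
Every finite Frobenius ring of prime power order and length at most $2$ admits a regular projective two-weight code with nontrivial graph.
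\end{proposition}

\pf For $R=\F_q$, let $\Omega$ consist of the nonzero vectors of two complementary $2$-dimensional subspaces of $\F_q^4$.

For $R=\F_q\times\F_{q'}$, choose a common power $Q\ge3$ of $q$ and $q'$. Take $M=\F_Q\times\F_Q$ and $\Omega=\F_Q^\times\times\F_Q^\times$, which is the complement of a partial spread with $j=2$.

For $R=\Mat_2(\F_q)$, take $M=R$ and $\Omega=R^\times$. The singular matrices form a partial spread with $Q=q^2$ and $j=q+1$, whose members are the annihilators of the points of $\PG(1,q)$.

For a chain ring of length $2$ with residue field $\F_q$, take one point from each neighbour class of the Hjelmslev line. By \cite[Prop.~6.1]{BGH} this gives a code with $n=q+1$, $w_1=q$ and $w_2=q^2/(q-1)$.

The resulting values are listed below, and in each row $0<\theta<|\Omega|$.
\begin{center}
\begin{tabular}{|c|cccc|}
\hline
$R$ & $N$ & $|\Omega|$ & $\theta$ & $\tau$\\
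\hline
$\F_q$ & $q^4$ & $2(q^2-1)$ & $q^2-2$ & $-2$\\
$\F_q\times\F_{q'}$ & $Q^2$ & $(Q-1)^2$ & $1$ & $1-Q$\\
$\Mat_2(\F_q)$ & $q^4$ & $(q^2-1)(q^2-q)$ & $q$ & $q-q^2$\\
chain ring & $q^4$ & $q^3-q$ & $q^2-q$ & $-q$\\
\hline
\end{tabular}
\end{center}
By Lemma~\ref{small} there are no other rings to consider.\qed

The bound $\ell(R)\le3$ is attained by means of the hyperoval in $\PG(2,4)$.

\begin{proposition}\label{hyperoval}
Over $\F_2\times\F_2\times\F_2$ there is a regular projective two-weight code of length $18$ with weights $16$ and $24$. Its graph has parameters $(64,45,32,30)$.
\end{proposition}

\pf Let the three factors act on the three coordinates of $M=\F_4^3$, and put
\[
\Omega=\{(y_1,y_2,y_3)\in\F_4^3\mid y_1y_2y_3\notin\F_2\}.
\]
These $18$ vectors are free, since none has a zero coordinate, and the unit group is trivial. They represent a set $O$ of six points of $\PG(2,4)$.

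Consider a line $\alpha_1y_1+\alpha_2y_2+\alpha_3y_3=0$, and those of its points that have no zero coordinate. If exactly one $\alpha_i$ is nonzero, there are none. If exactly two are nonzero, there are three, on which $y_1y_2y_3$ takes each nonzero value once. If all $\alpha_i$ are nonzero, there are two, and both satisfy $y_1y_2y_3=(\alpha_1\alpha_2\alpha_3)^{-1}$. Hence every line $\Lambda$ meets $O$ in $0$ or $2$ points, and both cases occur.

The nontrivial character sums over $\Omega$ are $4|O\cap\Lambda|-6$, so $\theta=2$ and $\tau=-6$. Then $\delta=8$ and $t=3$. By Proposition~\ref{known} the graph has degree $45$ and restricted eigenvalues $5$ and $-3$.\qed

This example also attains the bound of Proposition~\ref{four}, with $Q=4$ and $h=1$. Combining the two propositions with Theorem~\ref{main} gives the classification announced in the introduction.

\begin{corollary}\label{class}
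Let $R$ be a finite Frobenius ring other than $\F_2\times\Z_4$, $\F_2\times\F_2[X]/(X^2)$ or a chain ring of length $3$. There is a proper regular projective two-weight code over $R$ with nontrivial graph if and only if $R$ has prime power order and length at most $2$, or $R\cong\F_2\times\F_2\times\F_2$.
\end{corollary}

For example, such a code exists over $\Z_d$ when $d$ is a prime or the square of a prime. It exists for no other $d$, except possibly the cube of a prime. We know of no example over any of the rings excluded in Corollary~\ref{class}.

\begin{remark}
Theorem~\ref{main} does not extend to modular codes or to improper codes. Over any $R$ with $|R|\ge3$, the nonzero vectors of $R\oplus0$ and $0\oplus R$ are the columns of a modular two-weight code whose graph is the nontrivial lattice graph on $|R|^2$ vertices (cf.~\cite{BS}). For improper codes, read a generator matrix of a binary projective two-weight code over the ring $\F_2^j$, for any $j\geq2$. The resulting code is regular and projective, and the weight of a word is twice the Hamming weight of the sum of its $j$ components. Modulo the words of weight zero, its graph is that of the binary code.
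\end{remark}

\begin{thebibliography}{99}\itemsep0pt

\bibitem{BVM} A.~E. Brouwer and H.~Van Maldeghem, \emph{Strongly Regular Graphs}, Cambridge University Press, 2022.

\bibitem{BGH} E.~Byrne, M.~Greferath and T.~Honold, Ring geometries, two-weight codes, and strongly regular graphs, \emph{Des. Codes Cryptogr.} 48 (2008), 1--16; arXiv:0709.0862.

\bibitem{BKS} E.~Byrne, M.~Kiermaier and A.~Sneyd, Properties of codes with two homogeneous weights, \emph{Finite Fields Appl.} 18 (2012), 711--727; arXiv:1101.4844.

\bibitem{BS} E.~Byrne and A.~Sneyd, Two-weight codes, graphs and orthogonal arrays, \emph{Des. Codes Cryptogr.} 79 (2016), 201--217.

\bibitem{CK86} R.~Calderbank and W.~M. Kantor, The geometry of two-weight codes, \emph{Bull. London Math. Soc.} 18 (1986), 97--122.

\bibitem{D72} P.~Delsarte, Weights of linear codes and strongly regular normed spaces, \emph{Discrete Math.} 3 (1972), 47--64.

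\bibitem{H01} T.~Honold, Characterization of finite Frobenius rings, \emph{Arch. Math.} 76 (2001), 406--415.

\bibitem{H14} T.~Honold, The geometry of homogeneous two-weight codes, arXiv:1401.7414.

\bibitem{HL} T.~Honold and I.~Landjev, Linear codes over finite chain rings, \emph{Electron. J. Combin.} 7 (2000), R11.

\bibitem{JT} D.~Jungnickel and V.~D. Tonchev, The classification of antipodal two-weight linear codes, \emph{Finite Fields Appl.} 50 (2018), 372--381.

\bibitem{lam} T.~Y. Lam, \emph{Lectures on Modules and Rings}, Springer, 1999.

\bibitem{LS} S.~Li and M.~Shi, Characterization of Plotkin-optimal two-weight codes over finite chain rings and related applications, arXiv:2305.08561.

\bibitem{ma94} S.~L. Ma, A survey of partial difference sets, \emph{Des. Codes Cryptogr.} 4 (1994), 221--261.

\bibitem{SHS} M.~Shi, T.~Honold, P.~Sol\'e, Y.~Qiu, R.~Wu and Z.~Sepasdar, The geometry of two-weight codes over $\Z_{p^m}$, \emph{IEEE Trans. Inform. Theory} 67 (2021).

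\bibitem{W99} J.~A. Wood, Duality for modules over finite rings and applications to coding theory, \emph{Amer. J. Math.} 121 (1999), 555--575.

\end{thebibliography}

\end{document}
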